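\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\numberwithin{equation}{section}

\title[Duality modulo two and generalized involution models]{Weight spaces, duality modulo two, and generalized involution models of projective reflection groups}
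\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which projective reflection groups $G(r,p,q,n)$ have generalized involution models, completing a classification begun by Caselli and Marberg. With seven exceptions, such a model exists if and only if $\gcd(p,n)\leq 2$ and the diagonal subgroups of $G(r,p,q,n)$ and of its dual $G(r,q,p,n)$ become isomorphic $S_n$-modules after reduction modulo two. This proves two conjectures of Caselli and Marberg and disproves a third.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Gelfand model} of a finite group $G$ is a complex representation containing each irreducible representation exactly once. Bump and Ginzburg \cite{BG} singled out the following way of building one. Given an automorphism $\nu$ of $G$ with $\nu^2=1$, let $G$ act on
\[\cI_{G,\nu}\eqdef\{\omega\in G:\omega\,\nu(\omega)=1\}\qquad\text{by}\qquad g:\omega\mapsto g\,\omega\,\nu(g)^{-1}.\]
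Pick one point in each orbit and a linear character of its stabilizer. These characters form a \emph{generalized involution model} (\emph{GIM}) with respect to $\nu$ if the representations induced from them add up to a Gelfand model. When $\nu=1$ one speaks of an \emph{involution model}.

\begin{exa}\label{irs}
For $\pi\in S_n$ with $\pi^2=1$, let $C(\pi)$ be the centralizer of $\pi$. For $\sigma\in C(\pi)$, let $\theta_\pi(\sigma)$ be the sign of the restriction of $\sigma$ to the points moved by $\pi$. Inglis, Richardson, and Saxl \cite{IRS} showed that the characters $\theta_\pi$ form an involution model of $S_n$. By taking tensor products, the same formula gives an involution model of every Young subgroup.
\end{exa}

Let $r,p,q,n$ be positive integers with $p\mid r$, $q\mid r$ and $pq\mid rn$. The complex reflection group $G(r,p,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $r$th roots of unity with product an $(r/p)$th root of unity. Its quotient by the scalar subgroup of order $q$ is Caselli's \emph{projective reflection group} $G(r,p,q,n)$, and $G(r,q,p,n)$ is called the \emph{dual} group \cite{Ca1}. Caselli and Marberg asked which of these groups have GIMs and obtained the following partial answer.

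\begin{thm}[Theorems 1.3, 1.5 and 1.6 in \cite{CM}]\label{known}
Let $G=G(r,p,q,n)$.
\begin{enumerate}
\item[(1)] If $n=2$, then $G$ has a GIM if and only if $p\equiv q\pmod 2$, or $\frac r{pq}$ is an odd integer, or $(r,p,q)=(4,1,2)$.
\item[(2)] If $n\ne2$ and $q$ or $n$ is odd, then $G$ has a GIM if and only if $\gcd(p,n)=1$ or $(r,p,q,n)$ is one of $(3,3,3,3)$, $(6,3,3,3)$, $(6,6,3,3)$, $(6,3,6,3)$.
\item[(3)] If $q$ and $n$ are even and $G$ has a GIM, then either $\gcd(p,n)\le2$, or $\gcd(p,n)=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod 8$.
\end{enumerate}
\end{thm}

This leaves three infinite families undecided, in which $q$ and $n\geq4$ are even and $\gcd(p,n)$ is $1$, $2$ or $4$. Our main theorem settles all three.

\begin{thm}\label{main}
Assume $n\neq2$. Then $G(r,p,q,n)$ has a GIM if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\gcd(p,n)=1$, and $q$ or $n$ is odd;
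\item[(ii)] $\gcd(p,n)=2$, $q$ is even, and either $r/q$ is even or $4\nmid\gcd(q,n)$;
\item[(iii)] $(r,p,q,n)$ is one of
\[(3,3,3,3),\quad(6,3,3,3),\quad(6,6,3,3),\quad(6,3,6,3),\quad(2,1,2,4),\quad(4,4,4,4).\]
\end{enumerate}
\end{thm}

\begin{remark}
No new computer calculations are used. For the three groups $G(2,1,2,4)$, $G(4,4,4,4)$ and $G(4,2,4,4)$, of order at most $768$, we quote the calculations reported in \cite[\S11]{CM}.
\end{remark}

A group $G(r,p,1,n)$ has a GIM precisely when it is isomorphic to its dual \cite[Theorem 1.2]{CM}. This criterion fails for general $q$. The next theorem gives its replacement, which is valid in every rank.

\begin{thm}\label{uniform}
Let $N$ and $N^*$ be the diagonal subgroups of $G=G(r,p,q,n)$ and of its dual, written additively. Exclude the quadruple $(4,1,2,2)$ and the six quadruples in Theorem \ref{main}(iii). Then $G$ has a GIM if and only if
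\[\gcd(p,n)\leq2\qquad\text{and}\qquad N/2N\cong N^*/2N^*\ \text{ as $S_n$-modules.}\]
\end{thm}

These results decide the three conjectures in \cite{CM}, which are recalled in Section \ref{conj-sect}.

\begin{cor}\label{conj-cor}
Conjectures 11.4 and 11.5 of \cite{CM} are true, and Conjecture 11.6 is false.
\end{cor}

The case $r=2$ is a statement about Weyl groups.

\begin{cor}\label{weyl}
Let $n\geq4$ be even. Then $W(D_n)/\{\pm1\}$ has an involution model, while $W(B_n)/\{\pm1\}$ has one if and only if $n=4$.
\end{cor}

Our method is to decompose a candidate model into weight spaces for $N$. This turns the problem into one about monomial representations of subgroups of $S_n$ (Section \ref{weight-sect}). The new models are constructed in Section \ref{exist-sect}, the non-existence results occupy Sections \ref{diag-sect}--\ref{four-sect}, and Section \ref{app-sect} assembles the theorems above.

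We end with some comments on earlier work. Involution models of Weyl groups were studied by Baddeley \cite{B,B2}. He showed that $W(B_n)$ has one and that $W(D_n)$ has none for even $n\ge4$, so Corollary \ref{weyl} reverses the situation for $n\geq 6$. Adin, Postnikov, and Roichman \cite{APR} found a GIM for $G(r,1,n)$, and Marberg \cite{Ma} treated all complex reflection groups. Closest to our construction is Caselli's Gelfand model for $\gcd(p,n)\le2$ \cite{Ca2}, which was decomposed by Caselli and Fulci \cite{CF}. Its basis is indexed by generalized involutions of the dual group, and it is not itself a GIM. Lemma \ref{criterion} is a form of that model with some extra freedom in the signs. What is new in Section \ref{exist-sect} is its realization by the stabilizers of the generalized involutions of $G$.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $M=(\ZZ_r)^n$, with standard basis $e_1,\dots,e_n$ and $S_n$-action $\sigma e_i=e_{\sigma(i)}$. Put $e_A=\sum_{i\in A}e_i$ and $\one=e_{[n]}$. Let $\Delta(x)=\sum_ix_i$, and for $d\mid r$ let $M_d=\{x\in M:\Delta(x)\in d\ZZ_r\}$. Then
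\[N=M_p/\langle\tfrac rq\one\rangle,\qquad N^*=M_q/\langle\tfrac rp\one\rangle,\qquad G=G(r,p,q,n)=N\rtimes S_n,\]
with product $(x,\sigma)(x',\sigma')=(x+\sigma x',\sigma\sigma')$. We write $\tilde y\in M$ for a representative of an element $y$ of $N$ or $N^*$ when the distinction matters. The $S_n$-invariant pairing
\[\langle y,x\rangle\eqdef\zeta^{\sum_ix_iy_i},\qquad\text{$\zeta$ a primitive $r$th root of unity,}\]
identifies $N^*$ with the character group of $N$. The element $t=(e_1,1)$ of $G(r,1,q,n)$ normalizes $G$. We count the identity permutation as an involution. Whenever $r$ and $n$ are even we set
\[h\eqdef r/2\qquad\text{and}\qquad m\eqdef n/2.\]

Let $\tau(x,\sigma)=(-x,\sigma)$ and $\cI=\cI_{G,\tau}$. Since $(x,\pi)\,\tau(x,\pi)=(x-\pi x,\pi^2)$, the set $\cI$ consists of the pairs $(x,\pi)$ with $\pi$ an involution and $x$ in the fixed subgroup $N^\pi$. The action on $\cI$ is
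\begin{equation}\label{action}
(z,\sigma):(x,\pi)\mapsto\bigl(\sigma x+(1+\pi')z,\ \pi'\bigr),\qquad\text{where }\pi'=\sigma\pi\sigma^{-1}.
\end{equation}
We write $H_\omega$ for the stabilizer of $\omega\in\cI$. Besides Theorem \ref{known}, we use the following known results.

\begin{thm}\label{quoted}
Let $G=G(r,p,q,n)$.
\begin{enumerate}
\item[(1)] If $p'$ and $q'$ divide $r$, $p'q'=pq$, $\gcd(p',n)=\gcd(p,n)$ and $\gcd(q',n)=\gcd(q,n)$, then $G\cong G(r,p',q',n)$ \cite[Theorem 1.3]{CM}.
\item[(2)] $|\cI|\le\sum_{\psi\in\Irr(G)}\psi(1)$ (\cite{Ca2}; see \cite[Theorem 2.3]{CM}).
\item[(3)] Suppose $n\ge4$ and $(r,p,q,n)\neq(4,2,4,4),(4,4,4,4)$. If $G$ has a GIM with respect to $\nu$, then $\nu=\Ad(g)\circ\tau$, where $\Ad(g)$ is conjugation by some $g\in G(r,1,q,n)$ (\cite[Proposition 2]{BG} and \cite[Lemma 10.1]{CM}).
\item[(4)] $G(2,1,2,4)$ and $G(4,4,4,4)$ have GIMs, and $G(4,2,4,4)$ has none \cite[\S11]{CM}.
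\end{enumerate}
\end{thm}

Two reductions follow from these facts.

\begin{lem}\label{normal}
Let $q$ and $n$ be even and let $d=\gcd(p,n)$. Suppose $d\le2$, or $d=4$ and $p\equiv4\pmod8$. Then $G\cong G(r,d,pq/d,n)$.
\end{lem}

\begin{proof}
An odd prime dividing $p/d$ does not divide $n$, so its multiplicity in $pq$ is at most its multiplicity in $r$. If $p/d$ is even, then $d=2$ and $n\equiv2\pmod4$, so the multiplicity of $2$ in $pq/2$ is at most that in $r$. Hence $pq/d$ divides $r$. As $q$ is even, the same observations give $\gcd(pq/d,n)=\gcd(q,n)$. Now apply Theorem \ref{quoted}(1).
\end{proof}

The second reduction refines a counting argument from the proof of \cite[Theorem 10.4]{CM}.

\begin{lem}\label{tau}
Let $n\ge4$ be even, let $p=1$ or $4\mid r$, and exclude $(4,2,4,4)$ and $(4,4,4,4)$. If $G$ has a GIM, then it has one with respect to $\tau$.
\end{lem}

\begin{proof}
Suppose $G$ has a GIM with respect to $\nu=\Ad(g)\circ\tau$. As $\nu^2=1$, the element $g\tau(g)$ centralizes $G$, so it has trivial image in $S_n$. The map $\omega\mapsto\omega g$ identifies $\cI_{G,\nu}$ with the set
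\[\cJ=\{u\in Gg:u\tau(u)=g\tau(g)\},\]
on which $k\in G$ acts by $u\mapsto ku\tau(k)^{-1}$. Every element of $\cJ$ lies over an involution $\pi\in S_n$, and the fibre over $\pi$ is empty or has $|N^\pi|$ elements. Since $|\cJ|=\sum_\psi\psi(1)\ge|\cI|=\sum_\pi|N^\pi|$, none of these fibres is empty.

The fibre over $1$ shows that $g\tau(g)=1$. If $4\mid r$, take $(x,\pi)\in\cJ$ with $\pi$ fixed-point-free. Then $\tilde x_i-\tilde x_{\pi(i)}\in\{0,h\}$ for all $i$, so $\Delta(\tilde x)$ is even. Thus $Gg=Gt^{2a}$ for some $a$, which also holds trivially when $p=1$. It follows that $\cJ=t^a\cI t^a$, and conjugation by $t^{-a}$ carries the given model to a GIM with respect to $\tau$.
\end{proof}

\section{Weight spaces and twisted conjugacy classes}\label{weight-sect}

For an involution $\pi\in S_n$ let $\cH_\pi(N)\eqdef N^\pi/(1+\pi)N$, and let $N_\pi^-$ be the kernel of $1+\pi$ on $N$. Define the $S_n$-sets
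\[\cX\eqdef\{(\pi,X):X\in\cH_\pi(N)\}\qquad\text{and}\qquad\cY\eqdef\{(\pi,Y):Y\in\cH_\pi(N^*)\}.\]
By \eqref{action}, $\cX$ is the set of $N$-orbits in $\cI$, so the $G$-orbits in $\cI$ correspond to the $S_n$-orbits in $\cX$. Write $K_\xi$ and $S_y$ for the stabilizers in $S_n$ of $\xi\in\cX$ and $y\in N^*$. If $\omega=(x,\pi)$ lies in $\xi$, then
\[H_\omega=\{(z,\sigma):\sigma\in K_\xi,\ (1+\pi)z=x-\sigma x\}\]
is an extension of $K_\xi$ by the normal subgroup $N^-_\pi$.

A \emph{system} is a family of linear characters $\lambda_\omega$ of the groups $H_\omega$ which is compatible with conjugation in $G$. It is specified by choosing $\lambda_\omega$ freely for one $\omega$ in each orbit. The sum of the corresponding induced modules is a space $V=\bigoplus_{\omega\in\cI}\CC v_\omega$, in which $G$ permutes the lines $\CC v_\omega$ and $H_\omega$ acts on $v_\omega$ by $\lambda_\omega$. Let $V_y$ be the subspace on which $N$ acts by $y\in N^*$. For $\omega=(x,\pi)$ in $\xi$, put
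\[F(\xi)\eqdef\{y\in N^*:y\text{ agrees with }\lambda_\omega\text{ on }N_\pi^-\}.\]

\begin{prop}\label{weights}
Every system has the following properties.
\begin{enumerate}
\item[(1)] For $\xi=(\pi,X)$, the set $F(\xi)$ is a coset of $(1+\pi)N^*$, and $F(\sigma\xi)=\sigma F(\xi)$. Moreover $2y\in(1+\pi)N^*$ for all $y\in F(\xi)$.
\item[(2)] $V_y$ is a direct sum of lines $L_{\xi,y}$, one for each $\xi$ with $y\in F(\xi)$, and $\sigma L_{\xi,y}=L_{\sigma\xi,\sigma y}$. An element $\sigma\in K_\xi\cap S_y$ acts on $L_{\xi,y}$ by the scalar
\begin{equation}\label{local}
\lambda_{\xi,y}(\sigma)\eqdef\lambda_\omega(z,\sigma)\,\langle y,z\rangle^{-1},\qquad\text{for any $\omega$ in $\xi$ and }(z,\sigma)\in H_\omega.
\end{equation}
\item[(3)] The system is a GIM if and only if $V_y$ is a Gelfand model of $S_y$ for every $y\in N^*$.
\end{enumerate}
\end{prop}

\begin{proof}
As an $N$-module, the span of the $v_\omega$ with $\omega$ in $\xi$ is induced from a linear character of $N^-_\pi$. It is therefore the sum of one line $L_{\xi,y}$ for each extension $y$ of that character. These extensions form a coset of the annihilator of $N_\pi^-$, which is $(1+\pi)N^*$. Equivariance is clear. Since $\pi\in K_\xi$, each $y\in F(\xi)$ has $y-\pi y\in(1+\pi)N^*$, and hence $2y\in(1+\pi)N^*$.

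If $\sigma\in S_y$, then $(z,\sigma)$ commutes with the projection $V\to V_y$, which sends $v_\omega$ to a generator of $L_{\xi,y}$. This gives \eqref{local}. Part (3) is the usual description of the irreducible representations of a semidirect product with abelian kernel \cite[\S8.2]{Se}.
\end{proof}

We next compute $\cH_\pi(N)$. If $x\in N^\pi$, then $\pi\tilde x-\tilde x$ is a constant vector equal to its own negative. We call $x$, and its class, \emph{symmetric} if this vector is $0$ and \emph{antisymmetric} if it is $h\one$. The symmetric classes form a subgroup $\cH^+_\pi(N)$.

Suppose $p$ and $n$ are even. Let $\Phi$ be the set of fixed points of $\pi$, and let $E_\Phi$ be the $\FF_2$-space of subsets of $\Phi$ of even size. For $x\in M$ put
\[A(x)\eqdef\{i\in\Phi:x_i\text{ is odd}\}\qquad\text{and}\qquad\Sigma(x)\eqdef\sum_{i<\pi(i)}x_i.\]
For $x\in M_p^\pi$, define $\delta(x)\in\FF_2$ to be $\Delta(x)/p$ if $r/p$ is even, and to be $\Sigma(x)/(p/2)$ if $\Phi=\varnothing$. The two definitions agree when both apply.

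\begin{lem}\label{classes}
Let $p$ and $n$ be even. The invariants $A$ and $\delta$ induce isomorphisms, compatible with the action of $S_n$,
\[\cH^+_\pi(N)\cong\begin{cases}(E_\Phi\oplus\FF_2)\big/\bigl\langle(\tfrac rq\Phi,\tfrac{rn}{pq})\bigr\rangle&\text{if $r/p$ is even or $\Phi=\varnothing$,}\\[2pt] E_\Phi\big/\langle\tfrac rq\Phi\rangle&\text{otherwise.}\end{cases}\]
If $q$ is also even, then antisymmetric classes exist exactly when $\Phi=\varnothing$ and $hm$ is even, and they then form one coset of $\cH^+_\pi(N)$. The same statements hold for $N^*$ with $p$ and $q$ interchanged.
\end{lem}

\begin{proof}
The group $\cH_\pi^+(N)$ is the quotient of $M_p^\pi/(1+\pi)M_p$ by the class of $\frac rq\one$, whose invariants are those displayed. All values of the invariants occur: if $\Phi\neq\varnothing$, add to $e_A$ a suitable even multiple of some $e_i$ with $i\in\Phi$, and otherwise use $\frac p2(1+\pi)e_1$.

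For $x\in M_p^\pi$ we have $A(x)=\varnothing$ if and only if $x=(1+\pi)z$ with $z\in M$. It remains to decide when $z$ can be taken in $M_p$. If $\Phi=\varnothing$ then $\Delta(z)=\Sigma(x)$, so the condition is $\delta(x)=0$. If $\Phi\ne\varnothing$ then $\Delta(z)$ can be either solution of $2\Delta(z)=\Delta(x)$. The two solutions are multiples of $p/2$ differing by $h$. When $r/p$ is odd, one of them is a multiple of $p$. When $r/p$ is even, both are multiples of $p$ if $\delta(x)=0$, and neither is otherwise.

Finally, an antisymmetric vector requires $\Phi=\varnothing$ and satisfies $\Delta=2\Sigma+hm$, with $\Sigma$ arbitrary. This gives the assertion about antisymmetric classes.
\end{proof}

We will twice need a standard antisymmetric element. For even $r$ and $n$, put
\begin{equation}\label{standard}
J_j\eqdef\bigl(he_{2j-1},(2j-1,2j)\bigr)\qquad\text{and}\qquad\omega_0\eqdef J_1\cdots J_m=(x_0,\pi_0).
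\end{equation}
Thus $\pi_0=(1,2)(3,4)\cdots(n-1,n)$ and $x_0=h(e_1+e_3+\dots+e_{n-1})$. Let $P\cong S_m$ be the subgroup of $C(\pi_0)$ preserving the set of odd integers. The $J_j$ and $P$ generate a subgroup $Q\cong\ZZ_4\wr S_m$ of $G(r,1,n)$. It maps onto $C(\pi_0)$, with kernel generated by the elements $J_j^2=(he_{2j-1}+he_{2j},1)$. The elements of $Q$ are fixed by $\tau$ and commute with $\omega_0$, so they fix $\omega_0$ under twisted conjugation.

\section{Constructing models when $\gcd(p,n)=2$}\label{exist-sect}

In this section $p=2$, both $q$ and $n$ are even, and one of the following holds:
\[\text{(a) $h$ is odd;}\qquad\text{(b) $r/q$ is even;}\qquad\text{(c) $h$ is even, and $r/q$ and $m$ are odd.}\]
In case (a) both $r/q$ and $q/2$ are odd, and in case (b) $h$ is even. Lemma \ref{classes} gives the following table. Its last column counts the antisymmetric classes when $\Phi=\varnothing$; this number is the same for $N$ and $N^*$.
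\[\begin{array}{l|c|c|c}
&\cH_\pi^+(N)&\cH^+_\pi(N^*)&\text{antisymmetric}\\\hline
\text{(a), }\Phi\ne\varnothing&E_\Phi/\langle\Phi\rangle&E_\Phi/\langle\Phi\rangle&\\
\text{(a), }\Phi=\varnothing,\ m\text{ odd}&0&0&0\\
\text{(a), }\Phi=\varnothing,\ m\text{ even}&\FF_2&\FF_2&2\\
\text{(b)}&E_\Phi\oplus\FF_2&E_\Phi\oplus\FF_2&2\\
\text{(c)}&(E_\Phi\oplus\FF_2)/\langle(\Phi,1)\rangle&E_\Phi&1
\end{array}\]

For $\sigma\in S_y$, the vector $\sigma\tilde y$ is either $\tilde y$ or $\tilde y+h\one$. Set $\chi_y(\sigma)=1$ or $-1$ accordingly, and call $y$ \emph{split} if the character $\chi_y$ is nontrivial. The following criterion should be compared with \cite{Ca2,CF} and with Baddeley's models for wreath products \cite{B}.

\begin{lem}\label{criterion}
Suppose a system and a function $\kappa:N^*\to\FF_2$ satisfy these conditions:
\begin{enumerate}
\item[(i)] the map $\xi=(\pi,X)\mapsto(\pi,F(\xi))$ is a bijection $\cX\to\cY$;
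\item[(ii)] for $y\in F(\xi)$, we have $\lambda_{\xi,y}=\theta_\pi\chi_y^{\kappa(y)}$ if $F(\xi)$ is symmetric, and $\lambda_{\xi,y}=\chi_y^{\kappa(y)+1}$ if $F(\xi)$ is antisymmetric.
\end{enumerate}
Then the system is a GIM.
\end{lem}

\begin{proof}
By (i), the lines $L_{\xi,y}$ in $V_y$ are indexed equivariantly by the involutions of $S_y$. If $y$ is not split, then $S_y$ is a Young subgroup and $V_y$ is the model of Example \ref{irs}.

If $y$ is split, then $S_y=W\wr S_2$ and $\ker\chi_y=W\times W$ for a Young subgroup $W$ of $S_m$. After tensoring $V_y$ with $\chi_y^{\kappa(y)}$ we may assume $\kappa(y)=0$. Let $U=\bigoplus_iU_i$ be the model of $W$ in Example \ref{irs}, with the $U_i$ irreducible. The lines indexed by involutions in $W\times W$ span a copy of $U\otimes U$, with $S_2$ exchanging the factors. Indeed, the two modules are monomial on the same set and have the same stabilizer characters. To see this for $\pi=(\pi',\pi')$, note that $\theta_\pi$ is trivial on $S_2$ because $\pi'$ moves an even number of points. The module $U\otimes U$ contains once each irreducible module induced from $U_i\otimes U_j$ with $i<j$, and once each $U_i\otimes U_i$.

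The remaining involutions form one class, with centralizer $\mathrm{diag}(W)\times S_2$. Their lines span $\CC[W]\otimes\chi_y$, where $S_2$ acts on $W$ by inversion. Since the $U_i$ are orthogonal representations, this module is $\bigoplus_i(U_i\otimes U_i)\otimes\chi_y$. Its summands are exactly the irreducible modules that were missing.
\end{proof}

When $h$ is even and $y$ is split, the number of odd coordinates of $\tilde y$ is even; denote it by $2o(y)$. We put $\kappa(y)=0$ if $y$ is not split, and otherwise
\[\kappa(y)\eqdef\begin{cases}0&\text{in case (a),}\\ \Delta(\tilde y)/q+\tfrac q2\,o(y)&\text{in case (b),}\\ o(y)&\text{in case (c).}\end{cases}\]
This function is $S_n$-invariant, so (ii) need only be checked for one $\xi$ in each orbit.

We adjust signs by an operation which we call \emph{twisting}. It replaces $\omega=(x,\pi)$ by $t\omega t=(x+(1+\pi)e_1,\pi)\in\cI$, and transports $\lambda_\omega$ to $H_{t\omega t}=tH_\omega t^{-1}$ by conjugation. We have
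\[t(z,\sigma)t^{-1}=(z+e_1-\sigma e_1,\sigma)\qquad\text{and}\qquad\langle y,e_1-\sigma e_1\rangle=\chi_y(\sigma)\quad\text{for }\sigma\in S_y.\]
Hence twisting leaves the coset $F$ unchanged and multiplies the character \eqref{local} by $\chi_y$.

\begin{lem}\label{sym}
Characters can be chosen on the symmetric classes so that $F$ matches the symmetric part of $\cX$ bijectively with that of $\cY$, and so that condition (ii) holds for these classes.
\end{lem}

\begin{proof}
Let $(\pi,Y)\in\cY$ be symmetric, with invariants $A$ and, where relevant, $\delta$. Put $x=he_A$ in case (a) and $x=e_A$ otherwise. Define $\eta\in\{0,1\}$ modulo $2$ by
\[\eta=\begin{cases}\delta+m/2&\text{in case (a), if $\Phi=\varnothing$ and $m$ is even,}\\0&\text{in case (a) otherwise,}\\ \delta+\frac q2\cdot\frac{|A|}2&\text{in case (b),}\\ |A|/2&\text{in case (c).}\end{cases}\]
Let $\xi$ be the class of $t^\eta(x,\pi)t^\eta$. Its invariant in case (a) is $A$ modulo $\Phi$, or $\eta$ if $\Phi=\varnothing$. In cases (b) and (c) its invariants are $(A,|A|/2+\eta)$. By the table, $(\pi,Y)\mapsto\xi$ is an equivariant bijection between the symmetric parts. In particular, $K_\xi$ is the stabilizer of $(\pi,Y)$.

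Let $K^0\subseteq K_\xi$ be the stabilizer of $A$ in $C(\pi)$. It fixes $x$ and $Y$, so
\[\lambda^0(z,\sigma)=\langle y,z\rangle\,\theta_\pi(\sigma)\qquad(y\in Y)\]
is a well-defined linear character of the subgroup $N_\pi^-\rtimes K^0$ of $H_{(x,\pi)}$. We will use the following observation about $y\in Y$.
\begin{itemize}
\item[$(*)$] If $\chi_y$ is nontrivial on $C(\pi)\cap S_y$, then for each $u\in\ZZ_r$ the vector $\tilde y$ takes the values $u$ and $u+h$ on equally many $2$-cycles of $\pi$.
\end{itemize}

Suppose first that $K^0=K_\xi$. Twisting $\lambda^0$ a total of $\eta$ times gives $F(\xi)=Y$ and $\lambda_{\xi,y}=\theta_\pi\chi_y^\eta$. We must check that $\eta=\kappa(y)$ whenever $(*)$ applies. In cases (b) and (c), $(*)$ shows that $\tilde y$ is odd on an even number of $2$-cycles. Hence $o(y)\equiv|A|/2\pmod 2$, as required. In case (a) only $\Phi=\varnothing$ needs attention, and there $(*)$ gives $\delta\equiv\Sigma(\tilde y)\equiv m/2\pmod2$, so $\eta=0$.

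If $K^0\neq K_\xi$, then we are in case (a) with $|A|=|\Phi|/2>0$ and $\eta=0$. Let $\rho$ be an involution supported on $\Phi$ which exchanges $A$ and $\Phi\setminus A$, so that $K_\xi=K^0\cup\rho K^0$. Let $k$ be the number of $2$-cycles of $\pi$, fix $a\in A$, and put
\[w=khe_a+h\sum_{i<\pi(i)}e_i\in M_2.\]
In $N$ we have $(1+\pi)w=he_\Phi=x-\rho x$, so $(w,\rho)\in H_{(x,\pi)}$. Conjugation by this element sends $(z,\sigma)\in N_\pi^-\rtimes K^0$ to $(\rho z+w-\sigma'w,\sigma')$, where $\sigma'=\rho\sigma\rho$. This preserves $\lambda^0$, since $\rho Y=Y$, since $\theta_\pi(\sigma')=\theta_\pi(\sigma)$, and since $\sigma'$ fixes the vector $he_A\in Y$. Therefore $\lambda^0$ has two extensions $\lambda$ to $H_{(x,\pi)}$.

If $k$ is odd, take either extension. If $k$ is even, then $(w,\rho)^2=1$, and we take the extension with $\lambda(w,\rho)=(-1)^{k/2}$. Let $y\in Y$ and $\sigma\in K_\xi\cap S_y$. If $\sigma\in K^0$ then clearly $\lambda_{\xi,y}(\sigma)=\theta_\pi(\sigma)$. Otherwise $\chi_y(\sigma)=-1$, because $\tilde y$ has opposite parities on $A$ and $\Phi\setminus A$. Then $(*)$ shows that $k$ is even and $\langle y,w\rangle=(-1)^{k/2}$. Applying \eqref{local} to $(w,\sigma)=(w,\rho)(0,\rho\sigma)$ again gives $\lambda_{\xi,y}(\sigma)=\theta_\pi(\sigma)$.
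\end{proof}

\begin{lem}\label{anti}
The statement of Lemma \ref{sym} also holds for the antisymmetric classes.
\end{lem}

\begin{proof}
We may assume that $hm$ is even and $\pi=\pi_0$. Let $x$ be an antisymmetric vector and $\sigma\in C(\pi_0)$. Then $\sigma x-x$ is symmetric, and $\Sigma(\sigma x-x)$ is $0$ or $h$ according as $\sigma$ is even or odd. By Lemma \ref{classes}, all antisymmetric classes of $N$ and $N^*$ therefore have the same stabilizer $K$. It is $C(\pi_0)$ in cases (b) and (c), and the subgroup of even elements of $C(\pi_0)$ in case (a). In each case $K$ is the image of $Q_0=Q\cap G(r,2,n)$. Thus $H_{\omega_0}$ is the product of $N^-_{\pi_0}$ and the image of $Q_0$ in $G$.

Let $\epsilon=\sqrt{-1},\ 1,\ -1$ in cases (a), (b), (c) respectively. Let $\psi$ be the linear character of $Q$ which is trivial on $P$ and has $\psi(J_j)=\epsilon$. Fix an antisymmetric class $Y$. Each $y\in Y$ takes the value $(-1)^h=\epsilon^2$ on $J_j^2$, so it agrees with $\psi$ on the diagonal elements of $Q$. Since $Y$ is $K$-stable,
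\[\lambda\bigl((z,1)g\bigr)=\langle y,z\rangle\,\psi(g)\qquad(z\in N^-_{\pi_0},\ g\in Q_0)\]
defines a linear character of $H_{\omega_0}$, for which $F=Y$.

The group $C(\pi_0)\cap S_y$ is generated by $\pi_0$ and the elements $\sigma=(a,b)(\pi_0(a),\pi_0(b))$ with $\tilde y_a=\tilde y_b$. Such a $\sigma$ either lies in $P$ or is the image of
\[J_j\rho J_j^{-1}=\bigl((1-\sigma)he_{2j-1},\sigma\bigr)\]
for some $j$ and some $\rho\in P$. In both cases the character \eqref{local} equals $1$ at $\sigma$. The permutation $\pi_0$ is the image of $\omega_0$, so the value there is $\epsilon^m(-1)^{\Sigma(\tilde y)}$. After twisting $\eta$ times, condition (ii) therefore reads
\begin{equation}\label{sign}
\epsilon^m(-1)^{\Sigma(\tilde y)+\eta}=(-1)^{\kappa(y)+1}\qquad\text{for all }y\in Y.
\end{equation}
The parity of $\Sigma(\tilde y)$ is constant on $Y$, and it equals that of $o(y)$ when $h$ is even. In case (b) the parity of $\Delta(\tilde y)/q$ is also constant on $Y$. When there are two classes $Y$, they differ by $\frac q2(e_1+e_2)$.

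In case (a) the two classes have opposite parities of $\Sigma$. Take $\eta=0$ and the class with $\Sigma\equiv m/2+1$. Then \eqref{sign} holds, and conjugation by $(1,2)$ matches the other class of $N$ with the other class of $N^*$.

In case (b), \eqref{sign} holds for $\eta=\Delta(\tilde y)/q+(\frac q2+1)o(y)+1$. Passing to the other class $Y$ changes this by $1+(\frac q2+1)\frac q2$, which is odd. So one class is matched with $\omega_0$ and the other with $t\omega_0t$. These represent the two antisymmetric classes of $N$.

In case (c) there is one class on each side, and \eqref{sign} holds with $\eta=0$ because $m$ is odd.
\end{proof}

The last three lemmas together prove the following.

\begin{thm}\label{exist}
Let $q$ and $n$ be even. If $r/q$ is even or $4\nmid\gcd(q,n)$, then $G(r,2,q,n)$ has a GIM with respect to $\tau$.
\end{thm}

\section{Obstructions from diagonal involutions}\label{diag-sect}

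Here $r\ge4$, $n\geq4$ and $q$ are even. We show that a single orbit of diagonal elements of $\cI$ can force a repeated constituent in $V$.

\begin{lem}\label{diag}
Fix a system. Let $\xi=(1,x+2N)$, let $A$ be the set of positions of the odd coordinates of $\tilde x$, and suppose $F(\xi)$ contains a vector whose coordinates all have the same parity. Then the system is not a GIM in each of the following cases:
\begin{enumerate}
\item[(1)] $|A|=1$, $K_\xi=S_A\times S_{[n]\setminus A}$, and $p=1$;
\item[(2)] $|A|=2$, $K_\xi=S_A\times S_{[n]\setminus A}$, $n\ge8$, and $4\mid\gcd(q,n)$;
\item[(3)] $|A|=m$, $K_\xi$ is the stabilizer of $\{A,[n]\setminus A\}$, $n\ge8$, and $4\mid\gcd(q,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The coset $F=F(\xi)$ is closed under adding the vectors $2(e_i-e_j)$, so it is $S_n$-stable. Thus for $y\in F$ the space $V_y$ contains a line $L_{\xi',y}$ for every $\xi'$ in the orbit of $\xi$. In the three cases these lines are indexed by the points, the pairs, and the bisections of $[n]$.

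Let $s=(i,j)$ with $\tilde x_i\equiv\tilde x_j\pmod2$. Then $(z,s)\in H_{(x,1)}$ for some multiple $z$ of $e_i-e_j$. By \eqref{local}, the sign $\lambda_{\xi,y}(s)$ is the same for all $y\in F$ with $\tilde y_i=\tilde y_j$. Call the block $[n]\setminus A$ \emph{large}, and in case (3) call $A$ large as well. The transpositions inside large blocks are conjugate in $K_\xi$, so they share one such sign. After tensoring $V$ with the sign character if necessary, we have the following for every $\xi'$ in the orbit and every $y\in F$: a transposition inside a large block of $\xi'$ which fixes $\tilde y$ acts trivially on $L_{\xi',y}$.

In case (1), choose a nonconstant $y\in F$, which is possible as $r\ge4$. The Young subgroup $S_y$ has at least two orbits on the $n$ lines, and each orbit contributes a copy of the trivial module.

In cases (2) and (3) we choose $y\in F$ with
\[\tilde y_3=\dots=\tilde y_n=b\qquad\text{and}\qquad\tilde y_1\ne b\neq\tilde y_2.\]
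To do so, first arrange the equalities by adding multiples of the vectors $2(e_i-e_2)$. We may then give $\tilde y_1$ any value of the parity of $b$ while keeping $\tilde y_1+\tilde y_2$ fixed. At most two of these $h$ values are forbidden, which suffices if $r>4$. If $r=4$, then $q=4$ and $\tilde y_1+\tilde y_2=2b$, so we take $\tilde y_1=\tilde y_2=b+2$. The group $S_y$ is now $S'=S_{\{3,\dots,n\}}$ or $\langle(1,2)\rangle\times S'$.

In case (2), the line indexed by $\{1,2\}$ affords a linear character $\phi$ of $S_y$ which is trivial on $S'$. The line indexed by $\{1,3\}$ has stabilizer $S_{\{4,\dots,n\}}$, acting trivially. By Frobenius reciprocity its orbit contributes a second copy of $\phi$.

In case (3), let $R$ be the irreducible $S_y$-module of sum-zero vectors in $\CC^{\{3,\dots,n\}}$. If a bisection has $1$ and $2$ in the same block, then its stabilizer acts trivially on its line and has two orbits on $\{3,\dots,n\}$. The orbit of this line therefore contributes both the trivial module and $R$. If a bisection separates $1$ and $2$, then its stabilizer is $S_{m-1}\times S_{m-1}$, which acts trivially, possibly extended by an element exchanging the blocks. If the whole stabilizer acts trivially, we obtain a second trivial module. Otherwise its character is the one afforded in $R$ by the difference of the indicator vectors of the two blocks, and we obtain a second copy of $R$.
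\end{proof}

\begin{prop}\label{p1}
If $r\ge4$, $n\ge4$ and $q$ are even, then $G(r,1,q,n)$ has no GIM.
\end{prop}

\begin{proof}
By Lemma \ref{tau} it suffices to consider systems. Since $N/2N=\FF_2^n/\langle\frac rq\one\rangle$, the class $\xi=(1,e_1+2N)$ has $K_\xi=S_1\times S_{n-1}$. All vectors in $F(\xi)\subseteq M_q$ have their odd coordinates in the same set of positions. This set is $K_\xi$-stable and has even size, so it is $\varnothing$ or $[n]$. Lemma \ref{diag}(1) applies.
\end{proof}

\begin{thm}\label{p2}
If $4\mid\gcd(q,n)$ and $r/q$ is odd, then $G(r,2,q,n)$ has no GIM.
\end{thm}

\begin{proof}
By Theorem \ref{quoted}(4) we may assume $(r,n)\neq(4,4)$, and by Lemma \ref{tau} it suffices to consider systems. Lemma \ref{classes} gives
\[N/2N\cong\bigl(E_{[n]}/\langle[n]\rangle\bigr)\oplus\FF_2\qquad\text{and}\qquad N^*/2N^*\cong E_{[n]}.\]
Let $\xi=(1,e_A+2N)$ with $|A|=m$. Then $K_\xi$ is the stabilizer of $\{A,[n]\setminus A\}$. This group is transitive on $[n]$, so $F(\xi)$ has invariant $\varnothing$ or $[n]$. If $n\ge8$, Lemma \ref{diag}(3) applies.

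If $n=4$, then $\dim V_y\ge3$ for all $y\in F(\xi)$, so it is enough to find such a $y$ with $|S_y|\le2$. For $r=8$ take $(2,6,0,0)$ or $(1,3,5,7)$. For $r\ge12$, adjust coordinates as in the proof of Lemma \ref{diag} to obtain $\tilde y=(\tilde y_1,\tilde y_2,b,b)$ with $\tilde y_1,\tilde y_2,b$ distinct. This forbids at most four of the $h\ge6$ available values of $\tilde y_1$.
\end{proof}

\section{Quotients of hyperoctahedral groups}

When $r=2$ the diagonal elements give no obstruction, and we have to use other orbits.

\begin{prop}\label{r2}
If $n\ge6$ is even, then $G(2,1,2,n)$ has no GIM.
\end{prop}

\begin{proof}
By Lemma \ref{tau} it suffices to consider systems. Here $N=\FF_2^n/\langle\one\rangle$, and $N^*$ consists of the vectors with an even number of ones. Let $\pi$ have $k$ two-cycles. If $\Phi\ne\varnothing$, then $\cH_\pi(N)$ is the set of subsets $A\subseteq\Phi$ up to complementation. If $\Phi=\varnothing$, there is one symmetric and one antisymmetric class. In all cases $K_\xi$ contains the subgroup $S_2\wr S_k$ of $C(\pi)$.

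The coordinates $y_i$ for $i\in\Phi$ and the sums $y_i+y_{\pi(i)}$ for $i\notin\Phi$ are constant on $F(\xi)$, and they determine this coset when $\Phi\ne\varnothing$. As $F(\xi)$ is $K_\xi$-stable, the sums are all equal, and the coordinates in $\Phi$ are constant on $K_\xi$-orbits.

\emph{The case $n\geq8$.} Take $\pi=(1,2)(3,4)$ and $A=\{5\}$, so that $K_\xi=(S_2\wr S_2)\times S_1\times S_b$ with $b=n-5$. For $y\in F(\xi)$ we have $y_1+y_2=y_3+y_4$ and $y_6=\dots=y_n$. As $b$ is odd, parity forces $y_5=y_6$. After tensoring with the linear character $(x,\sigma)\mapsto\langle\one,x\rangle$ if necessary, $F(\xi)$ contains $y=0$ or $y=e_1+e_3$.

If $y=0$, induction in stages shows that $V_y$ contains a module induced from an irreducible module of $S_4\times S_1\times S_b$ whose last factor is one-dimensional. If $y=e_1+e_3$, then $S_y=S_{\{1,3\}}\times S_{n-2}$ and $K_\xi\cap S_y=\langle(1,3)(2,4)\rangle\times S_b$. We induce through $S_{\{1,3\}}\times S_{\{2,4\}}\times S_1\times S_b$, and find in $V_y$ the tensor product of a character of $S_{\{1,3\}}$ with a module induced in the same way from $S_2\times S_1\times S_b$.

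Such triple products are never multiplicity-free (cf.\ \cite{St}). Indeed, up to the sign twist they correspond to products of Schur functions $s_\alpha s_{(b)}s_{(1)}$ with $\alpha=(\alpha_1,\dots,\alpha_l)$ nonempty. By Pieri's rule the shape $(\alpha_1+b,\alpha_2,\dots,\alpha_l,1)$ occurs at least twice, since the final box can be added in the first row or in the last. So the system is not a GIM.

\emph{The case $n=6$.} For an orbit $O\subseteq\cX$, let $d_j$ be the number of lines it contributes to $V_y$ when $y$ has $j$ ones. Thus $\binom6jd_j$ is $|O|$ times the number of such $y$ in $F(\xi)$, for $\xi\in O$. The constraints above leave the following possibilities, each up to reversal, which corresponds to adding $\one$ to $F(\xi)$.
\[\begin{array}{c|c|c|l}
k&|A|&|O|&(d_0,d_2,d_4,d_6)\\\hline
0&0&1&(1,0,0,0)\\
0&1&6&(6,0,0,0)\\
0&2&15&(15,0,0,0)\text{ or }(0,1,0,0)\\
0&3&10&(10,0,0,0)\\
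1&0&15&(15,1,0,0)\\
1&1&60&(60,4,0,0)\text{ or }(0,8,0,0)\\
1&2&45&(45,3,0,0)\\
2&\text{two orbits}&45&(45,6,3,0)\text{ or }(0,12,0,0)\\
3&\text{two orbits}&15&(15,0,3,0)
\end{array}\]
In a GIM the eleven vectors sum to $(76,20,20,76)$, because $S_6$ has $76$ involutions and $S_2\times S_4$ has $20$. The rows without alternatives contribute $107$ to $d_0+d_6=152$. Hence the first alternative is taken for exactly one orbit with $k=2$, and nowhere else. The contributions to $(d_0-d_6,\,d_2-d_4)$ are then, up to sign,
\[(1,0),\ (6,0),\ (10,0),\quad(0,1),\ (0,8),\ (0,12),\quad(45,3),\ (45,3),\]
\[(15,1),\ (15,-3),\ (15,-3),\]
and they must sum to zero. The first coordinate forces $\pm1\pm6\pm10=\pm15$. Since $90>4\cdot15$, the two vectors $(45,3)$ must cancel, and the last three vectors cannot all have the same sign. These three then contribute $\pm1$ or $\pm7$ to the second coordinate. But $|\pm1\pm8\pm12|\in\{3,5,19,21\}$, a contradiction.
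\end{proof}

\section{Generalized involution models when $\gcd(p,n)=4$}\label{four-sect}

In this section $p=4$ and $r\equiv q\equiv n\equiv4\pmod 8$. Thus $h\equiv m\equiv2\pmod4$, while $r/p$, $r/q$ and $\frac{rn}{pq}$ are odd. By Lemma \ref{classes}, both $\cH_\pi(N)$ and $\cH_\pi(N^*)$ are isomorphic to $E_\Phi/\langle\Phi\rangle$ when $\Phi\neq\varnothing$. When $\Phi=\varnothing$, each has one symmetric and one antisymmetric class. So $\cX\cong\cY$, and the obstruction comes instead from a sign which cannot be adjusted.

\begin{lem}\label{rigid}
Every system has the following properties.
\begin{enumerate}
\item[(1)] The class $\xi_0=(1,2N)$ has $F(\xi_0)=2N^*$, and even permutations in $S_y$ act trivially on $L_{\xi_0,y}$.
\item[(2)] If $\xi=(\pi,X)$ and $y\in F(\xi)$ satisfies $\pi\tilde y=\tilde y+h\one$, then $\lambda_{\xi,y}(\pi)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $0$ is the only $S_n$-fixed element of $E_{[n]}/\langle[n]\rangle$ and because $H_1$ contains $S_n$.

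In (2) we may assume $\pi=\pi_0$. If $X$ is symmetric, take $\omega=(0,\pi_0)$, so that $H_\omega\supseteq C(\pi_0)$. Then $\pi_0$ is a product of an even number of conjugate involutions in $H_\omega$, so $\lambda_\omega(0,\pi_0)=1$.

If $X$ is antisymmetric, take $\omega=\omega_0$ as in \eqref{standard} and write $\lambda=\lambda_{\omega_0}$. Since $4$ divides both $hm$ and $\Delta(\tilde y)=2\Sigma(\tilde y)+hm$, we have $\langle y,x_0\rangle=(-1)^{\Sigma(\tilde y)}=1$. By \eqref{local} it remains to show that $\lambda(\omega_0)=1$.

The element $D=(\frac r4(e_1+e_3+\dots+e_{n-1}),1)$ of $G(r,1,q,n)$ commutes with $P$. It also fixes $\omega_0$ under twisted conjugation, because $4\mid q$. Since $h+mr/4\equiv0\pmod4$, the product $J_1D$ lies in $G$, and hence in $H_{\omega_0}$. Its commutator with $(1,3)(2,4)\in P$ is $J_1J_2^{-1}$. Therefore
\[\lambda(J_1J_2)=\lambda(J_2^2)=\langle y,he_3+he_4\rangle=(-1)^h=1.\]
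Finally, $\omega_0$ is a product of $m/2$ conjugates of $J_1J_2$ under $P$.
\end{proof}

\begin{lem}\label{four4}
If $n=4$ and $r>4$, then no system is a GIM.
\end{lem}

\begin{proof}
Let $\tilde y=(4,4+h,-4,-4+h)$. Its coordinates are even and distinct, so $y\in2N^*$ and $S_y=\langle\pi_0\rangle$. In a GIM, $V_y$ would consist of the trivial line $L_{\xi_0,y}$ and exactly one more line $L_{\xi,y}$, on which $\pi_0$ acts by $-1$. Write $\xi=(\pi,X)$.

By Proposition \ref{weights}(1), $\pi$ fixes $2y=(8,8,-8,-8)$ in $N^*$. As $r/4$ is odd and $r\nmid16$, this forces $\pi\in\{1,(1,2),(3,4),\pi_0\}$. If $\pi=1$, then $X\neq0$ and $F(\xi)=2N^*$, so all three conjugates of $\xi$ contribute to $V_y$. If $\pi$ is a transposition, then $\sigma\xi\neq\xi$ also contributes for $\sigma=(1,3)(2,4)$, since $\sigma y=-y\in F(\xi)$. If $\pi=\pi_0$, then $\pi_0$ acts trivially on $L_{\xi,y}$ by Lemma \ref{rigid}(2). Each case is contradictory.
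\end{proof}

\begin{lem}\label{four12}
If $n\geq12$, then no system is a GIM.
\end{lem}

\begin{proof}
Suppose a system is a GIM. By Proposition \ref{weights}, the trace of $\gamma\in S_y$ on $V_y$ is the sum of $\lambda_{\xi,y}(\gamma)$ over the $\gamma$-fixed classes $\xi$ with $y\in F(\xi)$.

We first take $y=0$. The trace of $\gamma$ on the Gelfand model $V_0$ is the number of square roots of $\gamma$ in $S_n$. Each $K_\xi$ is generated by involutions, so $\lambda_{\xi,0}$ takes values $\pm1$ and is trivial on elements of odd order. For each of the following orbits, let the indicated number be $1$ if $0\in F(\xi)$ and $0$ otherwise:
\[\begin{array}{ll}
a_1:\ \pi=1\text{ and }|A|=2;\qquad&b_1:\ \pi\text{ a transposition and }X=0;\\
a_2:\ \pi=1\text{ and }|A|=m;&b_2:\ |\Phi|=2\text{ (so that $X=0$).}
\end{array}\]
Let $c\in\{0,1,2\}$ be the number of orbits with $\Phi=\varnothing$ and $0\in F(\xi)$. Lemma \ref{diag}(2) gives $a_1=0$. We now compute three traces.
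\begin{itemize}
\item Let $\gamma$ be an $(n-3)$-cycle. It has $4$ square roots. It fixes $\xi_0$, three classes of type $a_1$, and three of type $b_1$. Thus $4=1+3a_1+3b_1$, so $b_1=1$.
\item Let $\gamma$ have cycle type $(m-1,m-1,1,1)$. It has $2m$ square roots. The involutions commuting with it are the identity, one transposition, $m-1$ with two fixed points, and $m-1$ with none. Counting fixed classes gives
\[2m=(1+a_1+2a_2)+b_1+(m-1)(b_2+c).\]
Since $m-1\ge5$, we get $a_2=0$ and $b_2+c=2$.
\item Let $\gamma$ be an $n$-cycle. It has no square roots. It fixes $\xi_0$, one class of type $a_2$, and the two classes over $\gamma^m$. So a sum of $1+c$ signs vanishes. Hence $c=1$ and $b_2=1$.
\end{itemize}

Now take $\gamma=\gamma_1\gamma_2$ with $\gamma_1=(1,2,\dots,n-2)$ and $\gamma_2=(n-1,n)$, and let
\[\tilde y=h(e_1+e_3+\dots+e_{n-1}).\]
Then $y\in2N^*$ and $S_y=S_m\wr S_2$. The element $\gamma\in S_y$ lies outside the subgroup $S_m\times S_m$ of index two. A Gelfand model is unchanged by tensoring with a linear character, so the trace of $\gamma$ on $V_y$ must be $0$. On the other hand, only four involutions $\pi$ commute with $\gamma$, and they contribute as follows.
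\begin{itemize}
\item For $\pi=1$, the fixed classes are $\xi_0$ and classes of types $a_1$ and $a_2$. Here $y\in F(\xi)$ if and only if $0\in F(\xi)$, so only $\xi_0$ contributes. It contributes $1$ because $\gamma$ is even.
\item For $\pi=\gamma_2$ or $\pi=\gamma_1^{m-1}$, the only fixed class is $X=0$. (For $\gamma_2$, note that the alternating subsets of $\Phi$ have odd size $m-1$.) Since $b_1=b_2=1$, we have $F(\xi)=(1+\pi)N^*$. This does not contain $y$, because $\pi y\ne y$.
\item For $\pi=\gamma^{m-1}$ we have $\pi\tilde y=\tilde y+h\one$ and $\gamma=\pi\gamma^m$. The element $\gamma^m$ has odd order and lies in $C(\pi)\cap S_y\cong S_m\times S_2$. By Lemma \ref{rigid}(2), each class with $y\in F(\xi)$ therefore contributes $1$.
\end{itemize}
The trace is thus positive, a contradiction.
\end{proof}

Lemmas \ref{tau}, \ref{four4} and \ref{four12}, together with Theorem \ref{quoted}(4), give the following.

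\begin{thm}\label{p4}
If $r\equiv q\equiv n\equiv4\pmod8$, then $G(r,4,q,n)$ has a GIM if and only if $r=q=n=4$.
\end{thm}

\section{Applications}\label{app-sect}

We can now prove the classification stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{weyl}]
By Theorem \ref{known}, we may assume that $q$ and $n\ge4$ are even and that one of the alternatives in part (3) of that theorem holds. By Lemma \ref{normal} we may replace $(p,q)$ by $(d,pq/d)$, where $d=\gcd(p,n)$. This does not affect conditions (i)--(iii) or the congruences modulo $8$, since $p/d$ is odd unless $d=2$ and $n\equiv2\pmod4$. The case $p=1$ now follows from Propositions \ref{p1} and \ref{r2} and Theorem \ref{quoted}(4). The case $p=2$ is given by Theorems \ref{exist} and \ref{p2}, and the case $p=4$ by Theorem \ref{p4}.

The groups in Corollary \ref{weyl} are $G(2,2,2,n)$ and $G(2,1,2,n)$, on which $\tau$ is the identity. So the corollary follows from Theorem \ref{exist}, Theorem \ref{main} and Lemma \ref{tau}.
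\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Theorem \ref{main} we may assume $\gcd(p,n)\le2$. Put $T=N/2N$, $T^*=N^*/2N^*$ and $E=E_{[n]}$. We compare the condition $T\cong T^*$ with Theorems \ref{known}(1) and \ref{main}.

If $p$ and $q$ are odd, then the $2$-primary parts of $N$ and $N^*$ both coincide with that of $M$. If $n$ is odd, each of these $2$-primary parts is the direct sum of that of $\ker\Delta$ and a cyclic group with trivial action, and the two cyclic groups have the same order. In both situations $T\cong T^*$ and $G$ has a GIM. From now on let $n$ be even.

Suppose exactly one of $p,q$ is even, and call it $d$. By Lemma \ref{classes}, the modules $T$ and $T^*$ are, in some order,
\[\FF_2^n\ \text{ and }\ E\oplus\FF_2\quad\text{if $r/d$ is even,}\qquad\FF_2^n/\langle\one\rangle\ \text{ and }\ E\quad\text{if $r/d$ is odd.}\]
They are isomorphic when $n=2$ and $r/d$ is odd, and otherwise their fixed subspaces have different dimensions. Outside the excluded quadruples, this is exactly the condition for a GIM.

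Finally, let $p$ and $q$ be even. If $r/p\equiv r/q\pmod2$, then Lemma \ref{classes} gives $T\cong T^*$. Otherwise the two modules are $E$ and $(E\oplus\FF_2)/\langle([n],\frac{rn}{pq})\rangle$, which are isomorphic if $\frac{rn}{pq}$ is odd. There remains the case where $r/p\not\equiv r/q\pmod 2$ and $\frac{rn}{pq}$ is even. Given $\gcd(p,n)=2$, a comparison of powers of $2$ shows that this occurs precisely when $4\mid\gcd(q,n)$ and $r/q$ is odd, that is, precisely when $G$ has no GIM. In this case the second module has a nonzero trivial quotient. The module $E$ has none, since it is spanned by the conjugates of $\{1,2\}=\{1,3\}+\{2,3\}$. So $T\not\cong T^*$.
\end{proof}

\section{The conjectures of Caselli and Marberg}\label{conj-sect}

The conjectures in \cite[\S11]{CM} involve two conditions on $G=G(r,p,q,n)$:
\begin{enumerate}
\item[($\alpha$)] either $\gcd(p,n)=1$ and $q$ or $n$ is odd, or $\gcd(p,n)=2$ and $r\equiv p\equiv q\equiv n\equiv2\pmod4$;
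\item[($\beta$)] $\gcd(p,n)\le2$ and $G$ is isomorphic to its dual.
\end{enumerate}
By \cite[Corollary 11.3]{CM}, condition ($\alpha$) expresses the absence of both split representations and antisymmetric elements of $\cI$. Conjectures 11.4 and 11.5 assert that ($\alpha$) and ($\beta$), respectively, imply the existence of a GIM. Conjecture 11.6 asserts that, with finitely many exceptions, a GIM exists exactly when ($\alpha$) or ($\beta$) holds.

\begin{proof}[Proof of Corollary \ref{conj-cor}]
The case $n=2$ of the first two conjectures is contained in \cite[Theorem 1.5]{CM}. For $n\ne2$, the group $G$ is isomorphic to its dual if and only if $\gcd(p,n)=\gcd(q,n)$ \cite[Corollary 1.4]{CM}. Hence each of ($\alpha$) and ($\beta$) implies condition (i) or (ii) of Theorem \ref{main}. On the other hand, for all $j,k\geq1$ the group $G(8j,2,4,4k)$ has a GIM by Theorem \ref{main}(ii), and it satisfies neither ($\alpha$) nor ($\beta$).
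\end{proof}

The calculations in \cite[\S11]{CM} found eight exceptions to Conjecture 11.6 among the groups of order less than $40000$. Seven of them are the quadruples excluded in Theorem \ref{uniform}. The eighth, $(8,2,4,4)$, is the first member of the infinite family above.

\end{document}
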